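# Energy gaps and Tan contacts of two bosons in an anisotropic planar trap: from one open channel to infinitely many

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the energy gaps and Tan contacts of two bosons with zero-range interactions depend on the anisotropy of a two-dimensional harmonic trap. The transcendental equation for the spectrum is resolved into transverse channels. With one open channel, this gives the exact constant relating the two- and one-dimensional scattering lengths. With many open channels, we prove that gaps and contacts follow a joint limit law that depends only on the scattering phase shift and on a planar lattice built from the anisotropy and the energy. At fixed phase shift, the law is periodic in the logarithm of the energy for quadratic irrational anisotropies, and it is universal on average for almost all anisotropies. The universal law shows no level repulsion. Small gaps occur at a rate that is the same for all nonzero phase shifts and lies between 3/8 and 3/4 of the ideal rate. The weight of large gaps is found explicitly and is halved at resonance. The mean contact is obtained in closed form, and the contacts of individual eigenstates do not concentrate around it.

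## I. Introduction

Two ultracold atoms in a harmonic trap form one of the few interacting systems whose spectrum reduces to a single transcendental equation. This was shown for isotropic traps by Busch *et al.* [1], and later for axially symmetric [2] and fully anisotropic [3] traps in three dimensions. Under tight confinement such equations yield the effective couplings of low-dimensional gases [4].

Bougas, Mistakidis, Alshalan and Schmelcher [5] treated the crossover from two dimensions (2D) to one (1D). They derived the transcendental equation for an arbitrary frequency ratio $\alpha$ and related the 2D and 1D scattering lengths and contacts. Their relation between the scattering lengths contains an approximate constant. Solving for the lowest levels numerically, they found that the gaps depend strongly on $\alpha$ and are irregular when $\alpha$ is not an integer. Chen *et al.* [3] observed uneven gaps in three dimensions and left their distribution for future study. To our knowledge, the law behind this irregularity has not been determined.

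Two related problems have a long history. Without interactions, the gaps of a 2D oscillator depend on the arithmetic of $\alpha$ [6–8]. Their distribution for random $\alpha$ is known [9] and can be derived from the geometry of lattices [10]. A point scatterer in an integrable billiard, on the other hand, produces level repulsion at strong coupling [11,12]. The corresponding statistics were computed for Poisson-distributed unperturbed levels [13], and similar behavior was found for two atoms in a waveguide [14]. Rigorous results include weakly coupled scatterers on tori [15] and arithmetic three-dimensional tori [16].

In this work we solve the equation of Ref. [5] at both ends of the crossover. The quasi-1D end is elementary and fixes the constant just mentioned. Our main result concerns the other end, where many transverse channels are open. There we obtain the joint distribution of gaps and contacts at any interaction strength, with no statistical hypothesis on the unperturbed levels. We use the lattice description of Ref. [10] and the description of scaling limits by random Herglotz functions due to Aizenman and Warzel [17]. The spectral function turns out to be a weighted cotangent sum over a rotation. Limit laws for unweighted sums with such singularities were studied by Sinai and Ulcigrai [18].

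Section II introduces the model. Section III treats the spectrum and its gaps, Sec. IV the contacts, and Sec. V concludes. Appendix A derives the channel decomposition. Appendices B and C construct the limit law and prove convergence to it. Appendices D and E treat small and large gaps.

## II. Hamiltonian and eigenvalue problem

We set $\hbar$, the atomic mass and $\omega_x$ to one, and write $\alpha=\omega_y/\omega_x\ge1$. The center of mass decouples. With $(x,y)=(\mathbf r_1-\mathbf r_2)/\sqrt2$ and $\rho^2=x^2+y^2$, the relative motion is governed by

$$\mathcal H_{\rm rel}=-\tfrac12(\partial_x^2+\partial_y^2)+\tfrac12(x^2+\alpha^2y^2),\qquad \Psi\propto\ln(\sqrt2\rho/a_{\rm 2D})+o(1)\quad(\rho\to0).\tag{1}$$

Only states even in both $x$ and $y$ feel the interaction, and we work in this sector. We write the energy as $E=(1+\alpha)/2+2\varepsilon$. The ideal levels are then $\varepsilon=n+\alpha m$ with integers $n,m\ge0$.

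Let $\gamma$ be Euler's constant. The eigenvalue condition, Eq. (A1) of Ref. [5], is

$$F(\varepsilon)=-\ln\varepsilon_b,\qquad \varepsilon_b=2e^{-2\gamma}/a_{\rm 2D}^2,\tag{2}$$

where $F$ is the analytic continuation from $\varepsilon<0$ of

$$F(\varepsilon)=\lim_{L\to0}\left[\sqrt\alpha\int_L^\infty\frac{e^{\varepsilon t}\,dt}{\sqrt{(1-e^{-t})(1-e^{-\alpha t})}}+\ln L+\gamma\right].\tag{3}$$

The spectrum consists of the roots of Eq. (2), together with $r-1$ unshifted states at each $r$-fold degenerate ideal level. We list all levels, with multiplicity, as $\varepsilon_0\le\varepsilon_1\le\dots$

## III. Energy spectra

### A. Transcendental equation

Let $w_n=4^{-n}\binom{2n}{n}$. The spectral function of the 1D problem is

$$G(z)=\sum_{n\ge0}\frac{w_n}{n-z}=\sqrt\pi\,\frac{\Gamma(-z)}{\Gamma(\frac12-z)}.$$

Appendix A shows that, at all complex energies away from the poles,

$$F(\varepsilon)=\lim_{M\to\infty}\left[\sqrt\alpha\sum_{m=0}^M w_m\,G(\varepsilon-\alpha m)-\ln(4\alpha M)\right].\tag{4}$$

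The $m$th term describes the $m$th even transverse channel, which is open when $\varepsilon>\alpha m$. The function $F$ increases from $-\infty$ to $+\infty$ between consecutive poles, so the roots interlace with the ideal levels.

### B. Quasi-1D limit

Let $\alpha\to\infty$ with $\varepsilon$ bounded. In the terms $m\ge1$ of Eq. (4) we use $\Gamma(z)/\Gamma(z+\frac12)=(z-\frac14)^{-1/2}[1+O(z^{-2})]$. Equation (2) becomes

$$\sqrt\alpha\,G(\varepsilon)-\ln\alpha+D+\frac{C_1}{\alpha}\left(\varepsilon+\tfrac14\right)+O(\alpha^{-2})=\ln a_{\rm 2D}^2,\tag{5}$$

$$D=\sum_{m\ge1}\left(\sqrt{\frac\pi m}\,w_m-\frac1m\right)-\gamma-\ln2\approx-1.463,\qquad C_1=\frac{\sqrt\pi}2\sum_{m\ge1}\frac{w_m}{m^{3/2}}\approx0.753.$$

The decimal values follow from the first three terms and Stirling's series for the rest.

The 1D eigenvalue condition is $G(\varepsilon)=\sqrt{2\pi}\,a_{\rm 1D}$ [1,5]. With $l_y=\alpha^{-1/2}$, we obtain

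$$a_{\rm 2D}=e^{D/2}\,l_y\exp\left(\sqrt{\pi/2}\;a_{\rm 1D}/l_y\right),\qquad e^{D/2}\approx0.481.\tag{6}$$

This has the form found in Ref. [5]. There the constant depends on a matching parameter, and the recommended choice gives $D\approx-1.87$ and $e^{D/2}\approx0.39$.

### C. Limit of many open channels

Fix a reference energy $\varepsilon_*$ and define

$$\mu=\varepsilon_*/\alpha,\qquad b=\ln(\varepsilon_*/\varepsilon_b)=\pi\cot\delta.$$

Here $\delta$ is the free-space $s$-wave phase shift at the collision energy $2\varepsilon_*$. Resonance corresponds to $b=0$ and the ideal system to $b=\pm\infty$.

The window $[\varepsilon_*,\varepsilon_*+1)$ contains $\mu+O(1)$ levels, one for each open channel. To each level we attach

$$s_k=\mu(\varepsilon_{k+1}-\varepsilon_k),\qquad c_k=\mu/F'(\varepsilon_k),$$

with $c_k=0$ for unshifted states. Thus $s_k$ is the gap in units of the mean gap, and $c_k$ is the rescaled contact (Sec. IV). Their distribution in the window is described by the averages

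$$\nu_{\alpha,\varepsilon_*,b}(\varphi)=\frac1\mu\sum_{\varepsilon_*\le\varepsilon_k<\varepsilon_*+1}\varphi(s_k,c_k).\tag{7}$$

The anisotropy enters through the lattice

$$\Lambda(\alpha,\mu)=\left\{\left(m/\mu,\ \mu(n+\alpha m)\right):\ m,n\in\mathbb Z\right\}.\tag{8}$$

Its unit cell has area one, as for all lattices below. We call a lattice *admissible* if it has no nonzero vector on either coordinate axis.

Given an admissible $\Lambda$, choose a shift $\mathbf q$ uniformly in $\mathbb R^2/\Lambda$ and set

$$Z(\zeta)=\sum_{\substack{(u,\xi)\in\Lambda+\mathbf q\\0<u<1}}\frac{W(u)}{\xi-\zeta},\qquad W(u)=\frac1{\pi\sqrt{u(1-u)}}.\tag{9}$$

Physically, $u$ is the fraction of the energy stored in the transverse motion. The sum is not absolutely convergent, and Appendix B defines it precisely. It is meromorphic with the displayed poles, and its additive constant is fixed by $Z(iY)\to i\pi$ in probability as $Y\to\infty$.

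Let $\zeta_k$ be the ordered real roots of $Z(\zeta)=b$, and define

$$\nu_{\Lambda,b}(\varphi)=\Big\langle\sum_{0\le\zeta_k<1}\varphi\big(\zeta_{k+1}-\zeta_k,\ 1/Z'(\zeta_k)\big)\Big\rangle_{\mathbf q}.\tag{10}$$

For $b=\pm\infty$, the $\zeta_k$ are the poles and $1/Z'$ is replaced by zero. The poles have unit density, so $\nu_{\Lambda,b}$ is a probability distribution.

**Theorem 1.** *Consider any sequence of anisotropies, reference energies and scattering lengths such that*

$$\alpha^2/\varepsilon_*\to0,\qquad \Lambda(\alpha,\mu)\to\Lambda\ \text{admissible},\qquad b\to b_\infty\in[-\infty,\infty].$$

*Then $\nu_{\alpha,\varepsilon_*,b}(\varphi)\to\nu_{\Lambda,b_\infty}(\varphi)$ for every continuous function $\varphi$ on $[0,\infty)^2$.*

The proof is in Appendix C. No average over $\alpha$ is taken, and $\alpha$ may grow with the energy.

Finite $b$ means that $a_{\rm 2D}$ is comparable to the de Broglie wavelength, which is the analog of the strong-coupling regime of Ref. [12]. At fixed $a_{\rm 2D}$, the parameter $b$ grows logarithmically with energy. The theorem then gives a return to the ideal gap statistics, as found for tori in Ref. [15].

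### D. Dependence on the anisotropy parameter

For rational $\alpha$, all but a bounded number of gaps in the window vanish by degeneracy. For irrational $\alpha$, raising the energy moves $\Lambda(\alpha,\mu)$ along the flow generated by $\mathrm{diag}(e^{-t},e^t)$. Let $d\Lambda$ be the $\mathrm{SL}(2,\mathbb R)$-invariant probability measure on lattices. Almost every lattice is admissible, so we can define the universal law

$$\nu_b=\int\nu_{\Lambda,b}\,d\Lambda.\tag{11}$$

**Corollary.** *Fix $b\in[-\infty,\infty]$ and a bounded continuous $\varphi$.*

*(i) If $\alpha$ has any probability density on a bounded interval, the mean of $\nu_{\alpha,\varepsilon_*,b}(\varphi)$ tends to $\nu_b(\varphi)$ as $\varepsilon_*\to\infty$.*

*(ii) For almost every fixed $\alpha$, $\;T^{-1}\int_0^T\nu_{\alpha,\alpha e^t,b}(\varphi)\,dt\to\nu_b(\varphi)$ as $T\to\infty$.*

*(iii) Let $\alpha$ be a quadratic irrational, and let $\vartheta>1$ be a unit of norm one with $\vartheta(\mathbb Z+\alpha\mathbb Z)=\mathbb Z+\alpha\mathbb Z$. Then $\nu_{\alpha,\varepsilon_*\vartheta^j,b}(\varphi)$ converges as $j\to\infty$ for every $\varepsilon_*>0$. The limit is periodic in $\ln\varepsilon_*$ with period $\ln\vartheta$.*

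*Proof.* For (i) we use the equidistribution of expanding horocycles (Ref. [19], Sec. 5). It states that if $\alpha$ has a density, then $(\alpha,\Lambda(\alpha,T))$ converges in distribution, as $T\to\infty$, to $\alpha$ together with an independent lattice of law $d\Lambda$. The same holds for $\Lambda(\alpha,\mu)=\mathrm{diag}(\alpha,1/\alpha)\Lambda(\alpha,\varepsilon_*)$, by invariance of $d\Lambda$.

For (ii) we use the standard consequence of the ergodic theorem that $t\mapsto\Lambda(\alpha,e^t)$ equidistributes for almost every $\alpha$ [20]. In both cases, Skorokhod's representation makes the convergence almost sure. Theorem 1 and bounded convergence then apply.

For (iii), let $\alpha'$ be the conjugate of $\alpha$ and put

$$\tilde\Lambda(\mu)=\left\{\left(\frac{n+\alpha'm}{(\alpha'-\alpha)\mu},\ \mu(n+\alpha m)\right):\ m,n\in\mathbb Z\right\}.$$

This lattice is admissible and satisfies $\tilde\Lambda(\vartheta\mu)=\tilde\Lambda(\mu)$. The shear $u\mapsto u+\xi/[(\alpha-\alpha')\mu^2]$ maps it onto $\Lambda(\alpha,\mu)$ and tends to the identity. Theorem 1 gives the limit $\nu_{\tilde\Lambda(\varepsilon_*/\alpha),b}$. ∎

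For the golden ratio one may take $\vartheta=\alpha^2$. Parts (ii) and (iii) extend to interacting atoms the two types of behavior that Bleher found for ideal oscillators [8].

### E. Small and large gaps

Write $P_b$ for probabilities under $\nu_b$. For the ideal system, $P_\infty(s<\sigma)\sim6\sigma/\pi^2$ as $\sigma\to0$ and $P_\infty(s>\sigma)\sim2/(\pi^2\sigma^2)$ as $\sigma\to\infty$ [9,10].

Two auxiliary quantities describe the interacting system. Set $W=0$ outside $(0,1)$. For $0<h<u<1-h$, the function

$$Q(t)=\sum_{k\in\mathbb Z}\frac{W(u+kh)}{k-t}\tag{12}$$

has one root in $(-1,0)$ and one in $(0,1)$. Let $\Delta(u,h)$ be their distance. For $0<v<1$, let $t_b(v)$ be the unique solution of

$$\int_0^\pi\tan\left[\pi\left(t+\tfrac v2\cos\phi\right)\right]d\phi=b,\qquad |t|<\tfrac{1-v}2.\tag{13}$$

**Theorem 2.** *Let $b$ be finite. As $\sigma\to0$,*

$$P_b(s<\sigma)=p_0\,\sigma+o(\sigma),\qquad p_0=\frac{12}{\pi^2}\int_0^{1/2}dh\int_h^{1-h}\frac{du}{\Delta(u,h)}.\tag{14}$$

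*The constant $p_0$ does not depend on $b$ and satisfies $9/(4\pi^2)\le p_0<9/(2\pi^2)$. As $\sigma\to\infty$,*

$$P_b(s>\sigma)=\frac{A(b)}{\sigma^2}+o(\sigma^{-2}),\qquad A(b)=\frac1{\pi^2}\left[1+12\int_0^1t_b(v)^2\,dv\right].\tag{15}$$

The proofs are in Appendices D and E.

Equation (14) shows that the interaction produces no level repulsion, in contrast to the billiard problem [11,13]. By interlacing, three nearly degenerate ideal levels trap two interacting ones. In a Poisson spectrum, such triples of width $\sigma$ have probability of order $\sigma^2$. In the oscillator, near degeneracies come in arithmetic progressions, so triples have probability of order $\sigma$. Inside such a cluster the poles dominate the term $b$, which is why $p_0$ is independent of the coupling.

Large gaps do depend on the coupling. The function $t_b(v)$ is odd and increasing in $b$, and it tends to $\pm(1-v)/2$ as $b\to\pm\infty$. Hence $A$ increases strictly with $|b|$, from $A(0)=1/\pi^2$ at resonance to the ideal value $2/\pi^2$.

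## IV. Tan contacts

In the convention of Ref. [5], the contact is $\mathcal D=B^2/(4\pi^4)$, where $B$ normalizes the eigenfunction. The eigenfunction expansion given there yields

$$B^{-2}=\frac{\sqrt\alpha}{4\pi}\sum_{n,m}\frac{w_nw_m}{(n+\alpha m-\varepsilon)^2}=\frac{F'(\varepsilon)}{4\pi}.$$

Hence $\mathcal D=1/[\pi^3F'(\varepsilon)]$ and $c_k=\pi^3\mu\,\mathcal D_k$.

The 1D contact at the same $\varepsilon$ is $\mathcal D_{\rm 1D}=1/[\pi^{7/2}G'(\varepsilon)]$. The expansion (5) is uniform for bounded complex $\varepsilon$ and may be differentiated, which gives

$$\frac1{\mathcal D}=\frac1{\sqrt\pi\,l_y\mathcal D_{\rm 1D}}+\pi^3C_1l_y^2+O(l_y^4).\tag{16}$$

The first term is the relation of Ref. [5] and the second is its leading correction. For many open channels we have the following result.

**Theorem 3.** *For every admissible $\Lambda$ and finite $b$, the mean of $c$ under $\nu_{\Lambda,b}$ is*

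$$\bar c=\frac1{\pi^2+b^2}=\frac{\sin^2\delta}{\pi^2}.\tag{17}$$

*Moreover, $c<c_0$ has positive probability for every $c_0>0$.*

*Proof.* The first part follows the approach of Ref. [17]. The function $g=-1/(Z-b)$ maps the upper half plane into itself and has poles at $\zeta_k$ with weights $1/Z'(\zeta_k)$. By Appendix B, $\mathrm{Im}\,Z(iY)$ is bounded below by a positive constant for large $Y$, uniformly in $\mathbf q$. Thus $g(iY)$ is bounded, $g$ has no linear term, and

$$\mathrm{Im}\,g(iY)=\sum_k\frac1{Z'(\zeta_k)}\,\frac Y{\zeta_k^2+Y^2}.$$

By translation invariance, the mean of this sum is $\pi\bar c$ for every $Y$. As $Y\to\infty$, it tends to $\mathrm{Im}[1/(b-i\pi)]$ by bounded convergence. This proves Eq. (17).

Consecutive poles of $Z$ are at most a distance $R=R(\Lambda)$ apart (Appendix B). The root following a pole of weight $W(u)$ therefore has $c\le R^2/W(u)$. Poles of arbitrarily large weight have positive density, which proves the second claim. ∎

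Combining Theorems 1 and 3, the mean contact in the window is asymptotically $\sin^2\delta/(\pi^5\mu)$, whatever the limiting lattice. The relative fluctuations from state to state do not vanish. In this sense the contact violates eigenstate thermalization.

## V. Summary and outlook

We have solved the spectral problem of two bosons in an anisotropic planar trap in the limits of one and of many open channels. The first limit fixes the constant relating the scattering lengths and corrects the contact relation. In the second, the irregular gaps seen in Ref. [5] are governed by the roots of the lattice sum (9). This explains their arithmetic dependence on the anisotropy and leads to a universal gap law without level repulsion. Both tails of this law and the mean contact were derived.

We have not obtained a rate of convergence in Theorem 1, nor a closed form for the full gap density. Natural next steps are the three-dimensional trap of Ref. [3] and the response to an interaction quench, whose overlap coefficients are also determined by $F$.

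## Appendix A: Channel decomposition

Let $\varepsilon<0$ and insert $(1-e^{-\alpha t})^{-1/2}=\sum_mw_me^{-\alpha mt}$ into Eq. (3). The $m$th term is

$$I_m(L)=\sqrt\alpha\,w_m\int_L^\infty\frac{e^{(\varepsilon-\alpha m)t}}{\sqrt{1-e^{-t}}}\,dt,$$

and $I_m(0)=\sqrt\alpha\,w_mG(\varepsilon-\alpha m)$. For $m\ge1$ we compare it with

$$J_m(L)=\sqrt{\frac\alpha{\pi m}}\int_L^\infty\frac{e^{-\alpha mt}}{\sqrt t}\,dt=\frac{\mathrm{erfc}\sqrt{\alpha mL}}m.$$

We have $w_m=(\pi m)^{-1/2}[1+O(1/m)]$, and $e^{\varepsilon t}(1-e^{-t})^{-1/2}=t^{-1/2}+O(t^{1/2})$ for all $t>0$. Hence $I_m-J_m=O(m^{-2})$ uniformly in $L$, and the limit $L\to0$ may be taken termwise in $\sum_m(I_m-J_m)$.

Next, $\mathrm{erfc}\sqrt t$ is the probability that a variable $X>0$ with density $e^{-X}/\sqrt{\pi X}$ exceeds $t$. So $\sum_mJ_m(L)$ is the mean of the harmonic number of order $\lfloor X/\alpha L\rfloor$. Since $\langle\ln X\rangle=-\gamma-\ln4$, this mean equals $-\ln(4\alpha L)+o(1)$. Therefore

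$$F(\varepsilon)=\sqrt\alpha\,G(\varepsilon)+\sum_{m\ge1}\left[\sqrt\alpha\,w_mG(\varepsilon-\alpha m)-\frac1m\right]+\gamma-\ln(4\alpha).$$

This is Eq. (4). The terms are $O(m^{-2})$ locally uniformly in complex $\varepsilon$, so the series provides the analytic continuation.

## Appendix B: The limiting spectral function

### 1. Two facts about Herglotz functions

A Herglotz function $g$ is analytic in the upper half plane and has $\mathrm{Im}\,g\ge0$ there. We use two classical properties.

**(H1)** On any compact subset of the upper half plane, $|g(z)|\le C|g(i)|$, with $C$ independent of $g$. If $g$ is real and analytic on an open interval $I$, the same holds on compact subsets of $(\mathbb C\setminus\mathbb R)\cup I$.

This follows from the representation $g(z)=\mathrm{Re}\,g(i)+\int\frac{1+tz}{t-z}\,d\varrho(t)$, where $\varrho\ge0$ is a measure on $\mathbb R\cup\{\infty\}$ of mass $\mathrm{Im}\,g(i)$.

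**(H2)** (Kolmogorov's inequality.) For $y,Y>0$,

$$\int\frac{Y\,|g(t+iy)|^{1/2}}{\pi[(t-t_0)^2+Y^2]}\,dt\le\sqrt2\,|g(t_0+iy+iY)|^{1/2}.$$

This holds because $\mathrm{Re}\sqrt{-ig}$ is nonnegative and harmonic, and lies between $|g|^{1/2}/\sqrt2$ and $|g|^{1/2}$.

### 2. Construction of $Z$

Write $\mathbf e(t)=e^{2\pi it}$. For smooth $f\ge0$ with compact support in $(0,1)$, let $\tilde f(\kappa)=\int f(u)\mathbf e(\kappa u)\,du$. The dual lattice $\Lambda^*$ is $\Lambda$ rotated by a right angle, so it is admissible whenever $\Lambda$ is. For $\mathrm{Im}\,\zeta>0$, define the absolutely convergent series

$$Z^f(\zeta)=i\pi\int f+2\pi i\sum_{\substack{\boldsymbol\lambda=(\kappa,\tau)\in\Lambda^*\\ \tau>0}}\tilde f(\kappa)\,\mathbf e(\tau\zeta-\boldsymbol\lambda\cdot\mathbf q).\tag{B1}$$

Poisson summation gives

$$\mathrm{Im}\,Z^f(t+iY)=\sum_{(u,\xi)\in\Lambda+\mathbf q}\frac{f(u)\,Y}{(\xi-t)^2+Y^2},\tag{B2}$$

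so $Z^f$ is Herglotz. A real translation of $\zeta$ amounts to a vertical shift of $\mathbf q$ and leaves the distribution of $Z^f$ unchanged. Also, $Z^f(t+iY)\to i\pi\int f$ as $Y\to\infty$, uniformly in $t$ and $\mathbf q$. Averaging (H2) over $\mathbf q$ and letting $Y\to\infty$ gives

$$\langle|Z^f(\zeta)|^{1/2}\rangle\le\Big(2\pi\int f\Big)^{1/2}.$$

Fix smooth cutoffs $0\le\chi_N\le\chi_{N+1}\le1$, for $N\ge2$, with compact support in $(0,1)$ and equal to one on $[2^{-N},1-2^{-N}]$. Put $f_N=W\chi_N$, so that $\int(W-f_N)=O(2^{-N/2})$.

The last bound shows that $\sum_N|Z^{f_{N+1}-f_N}(i)|^{1/2}$ is finite for almost every $\mathbf q$. By (H1), $Z=\lim_NZ^{f_N}$ then exists locally uniformly. This is the definition of Eq. (9). Fatou's lemma gives

$$\langle|Z(\zeta)|^{1/2}\rangle\le\sqrt{2\pi},\qquad\langle|Z(\zeta)-Z^{f_N}(\zeta)|^{1/2}\rangle\le C\,2^{-N/4},\tag{B3}$$

uniformly in $\zeta$ and in the admissible lattice $\Lambda$. In particular, $Z(iY)\to i\pi$ in probability.

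By monotone convergence, Eq. (B2) holds for $Z$ with $f=W$. Thus $Z$ is meromorphic and real on the real axis, has no linear term, and has the poles shown in Eq. (9). The poles are distinct because $\Lambda$ has no horizontal vector. Moreover, $\mathrm{Im}\,Z\ge\mathrm{Im}\,Z^{f_2}$, which gives the lower bound used in Sec. IV.

### 3. Bounded spacing of the poles

Since $\Lambda$ has no vertical vector, every vertical line is dense in $\mathbb R^2/\Lambda$. By compactness, the rectangle $(\frac13,\frac23)\times(-\frac R3,\frac R3)$ covers this torus for some $R$. Consequently, every rectangle $(\frac14,\frac34)\times(t,t+R)$ meets every translate of $\Lambda$. The same is true for all lattices sufficiently close to $\Lambda$.

## Appendix C: Proof of Theorem 1

Index the sequence by $j$, and note that $\mu\to\infty$ and $\alpha/\mu\to0$. Choose $\bar\varepsilon$ uniformly in $[\varepsilon_*,\varepsilon_*+1)$, and put

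$$Z_j(\zeta)=F(\bar\varepsilon+\zeta/\mu)+\ln\varepsilon_*.$$

Equation (2) becomes $Z_j(\zeta)=b$. We split $F+\ln\varepsilon_*=F_N^{\rm in}+F_N^{\rm out}$, where

$$F_N^{\rm in}(\varepsilon)=\sqrt\alpha\sum_m\chi_N(m/\mu)\,w_mG(\varepsilon-\alpha m).$$

Both parts are Herglotz by Eq. (4). For $|\mathrm{Im}\,z|\le2$, the Stirling and reflection formulas give

$$G(z)=\left[1+O(1/|z|)\right]\times\begin{cases}\sqrt\pi\,(-z)^{-1/2},&\mathrm{Re}\,z\le-1,\\ -\sqrt\pi\,z^{-1/2}\cot\pi z,&\mathrm{Re}\,z\ge1.\end{cases}\tag{C1}$$

In particular, $|G(z)|\le C(1+|\mathrm{Re}\,z|)^{-1/2}$ for $1\le\mathrm{Im}\,z\le2$.

**Step 1: Edge and closed channels.** Let $\eta=2^{-N}$, and evaluate $F_N^{\rm out}$ at $\varepsilon_*+iy$ with $1\le y\le2$. The channels with $m\le\eta\mu$ or $|m-\mu|\le\eta\mu$ contribute at most

$$C\sum\frac{\sqrt\alpha}{\sqrt{(1+m)(1+\alpha|\mu-m|)}}\le C'\left(\sqrt\eta+\sqrt{\alpha/\mu}\right).$$

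Each channel with $m>(1+\eta)\mu$ contributes $[m(m-\mu)]^{-1/2}[1+O(1/(m-\mu))]$. Comparison with an integral shows that the sum of these terms up to $M\to\infty$ is

$$\ln(4M/\mu)+O(\sqrt\eta)+O(1/\eta\mu).$$

The logarithm cancels against $-\ln(4\alpha M)+\ln\varepsilon_*$. Hence $|F_N^{\rm out}(\varepsilon_*+iy)|\le C\sqrt\eta+o(1)$ as $j\to\infty$. Now (H2) with $Y=1$ gives, for each fixed $\zeta$ in the upper half plane,

$$\limsup_j\,\langle|F_N^{\rm out}(\bar\varepsilon+\zeta/\mu)|^{1/2}\rangle\le C\,2^{-N/4}.\tag{C2}$$

**Step 2: Open channels.** On the support of $\chi_N(m/\mu)$, both $m$ and $\mu-m$ are of order $\mu$. By Eq. (C1), each term of $F_N^{\rm in}(\bar\varepsilon+\zeta/\mu)$ agrees, up to a relative error $O(1/\mu)$, with the corresponding term of

$$S_j(\zeta)=-\frac\pi\mu\sum_mf_N(m/\mu)\cot\pi(\bar\varepsilon+\zeta/\mu-\alpha m).$$

The mean modulus of each cotangent is $O(\ln\mu)$. The two sums therefore differ by $O(\mu^{-1}\ln\mu)$ in the mean.

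Insert $-\cot\pi z=i[1+2\sum_{k\ge1}\mathbf e(kz)]$ and apply Poisson summation in $m$. This yields

$$S_j(\zeta)=i\pi\sum_{l\in\mathbb Z}\tilde f_N(\mu l)+2\pi i\sum_{k\ge1}\sum_{l\in\mathbb Z}\tilde f_N\big(\mu(l-k\alpha)\big)\,\mathbf e(k\bar\varepsilon+k\zeta/\mu).\tag{C3}$$

The vectors $(\mu(l-k\alpha),k/\mu)$ form the dual of $\Lambda_j=\Lambda(\alpha,\mu)$. Thus Eq. (C3) is the series (B1) for $\Lambda_j$ and $\mathbf q_j=(0,-\mu\bar\varepsilon)$. The only extra terms are those with $l\ne0$ in the first sum, and their total tends to zero.

**Step 3: Convergence of the spectral function.** Write $\Lambda_j=U_j\Lambda$ with matrices $U_j\to1$. A nonzero $\boldsymbol\lambda\in\Lambda^*$ has $\tau\ne0$. For large $j$, the corresponding vector of $\Lambda_j^*$ therefore has $k\ne0$, and

$$\langle\mathbf e(\boldsymbol\lambda\cdot U_j^{-1}\mathbf q_j)\rangle=\langle\mathbf e(-k\bar\varepsilon)\rangle=0.$$

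So $U_j^{-1}\mathbf q_j$ becomes uniformly distributed in $\mathbb R^2/\Lambda$. By Skorokhod's representation, we may assume that it converges almost surely to a uniform $\mathbf q$.

The series (C3) then converges termwise to Eq. (B1), and its terms are dominated by $C(1+|\boldsymbol\lambda|)^{-3}$. Hence $S_j(\zeta)\to Z^{f_N}(\zeta)$. Letting $N\to\infty$ and using Eqs. (B3) and (C2), we find $Z_j(\zeta)\to Z(\zeta)$ in probability. Every subsequence has a further subsequence along which this holds almost surely on a countable dense set of $\zeta$. It suffices to prove the theorem along such subsequences.

**Step 4: Convergence of the levels.** The poles of $Z_j$ lie at $\xi=\mu(n+\alpha m-\bar\varepsilon)$. For bounded $\xi$, the conditions $m,n\ge0$ select the points of $\Lambda_j+\mathbf q_j$ with $0\le u\le1+o(1)$. Almost surely, $\Lambda+\mathbf q$ has no point on the lines $u=0$ and $u=1$. The poles therefore converge one by one to those of $Z$ and are eventually nondegenerate. Their weights $\mu\sqrt\alpha\,w_nw_m$ tend to $W(u)\ge2/\pi$.

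By (H1) and Vitali's theorem, $Z_j\to Z$ and $Z_j'\to Z'$ locally uniformly away from the poles. For finite $b_\infty$, the roots and the values of $1/Z_j'$ at the roots converge, because $Z'>0$. For infinite $b_\infty$, the roots tend to the poles and $1/Z_j'\to0$ at the roots.

Finally, take a continuous $\psi$ with compact support and $\int\psi=1$, and set

$$X_j=\sum_k\psi\big(\mu(\varepsilon_k-\bar\varepsilon)\big)\,\varphi(s_k,c_k).$$

We have shown that $X_j$ converges almost surely to the corresponding sum over the roots of $Z=b_\infty$.

A fixed box contains a bounded number of points of any translate of $\Lambda_j$. By interlacing, the number of terms in $X_j$ is therefore bounded. Appendix B 3 gives $s_k\le2R$ and $c_k\le2R^2$ for large $j$, so $X_j$ is bounded as well. Its mean is $\nu_{\alpha,\varepsilon_*,b}(\varphi)+O(1/\mu)$, where the error comes from the two ends of the window. By translation invariance, the mean of its limit is $\nu_{\Lambda,b_\infty}(\varphi)$. Bounded convergence completes the proof. ∎

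## Appendix D: Small gaps

We use Siegel's formula [21]. The $d\Lambda$-average of the sum of a function over the nonzero lattice vectors equals its integral over $\mathbb R^2$. For the sum over primitive vectors, the integral is multiplied by $6/\pi^2$.

Every gap contains exactly one pole. Labeling gaps by their poles and unfolding the average over $\mathbf q$, we see that $s$ is distributed as the gap around the origin when $\mathbf q=(u,0)$. Here $u$ is uniform on $(0,1)$ and $\Lambda$ has law $d\Lambda$.

Let the roots bounding this gap be $-t_-<0<t_+$, and let $(\xi_i,W_i)$ denote the other poles and their weights. The equality $Z(t_+)=Z(-t_-)$ reads

$$\frac{W(u)}{t_-t_+}=\sum_i\frac{W_i}{(\xi_i-t_+)(\xi_i+t_-)}.\tag{D1}$$

Fix $K\ge2$ and let $2K\sigma<1$. Let $\mathcal E$ be the event that $\Lambda$ has a primitive vector $(h,v)$ with $|h|<1$ and $0<v\le K\sigma$. This vector is unique, since two of them would have a nonzero determinant of modulus less than one.

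### 1. Lattices without a short vector

Outside $\mathcal E$, all $|\xi_i|$ exceed $K\sigma$. If also $s<\sigma$, the left side of Eq. (D1) is at least $8/(\pi\sigma^2)$. The right side is at most $2\sum_{|\xi_i|>K\sigma}W_i/\xi_i^2$, and by Siegel's formula this bound has mean $4/(K\sigma)$. Markov's inequality gives

$$P_b(s<\sigma,\ \text{not }\mathcal E)\le\frac{\pi\sigma}{2K}.\tag{D2}$$

### 2. Lattices with a short vector

On $\mathcal E$, the vector $(h,v)$ has density $6/\pi^2$. Put $v=r\sigma$, and let $\sigma\to0$ at fixed $h\ne0$ and $r\in(0,K]$.

Every $(h',\xi)\in\Lambda$ satisfies $h\xi-vh'\in\mathbb Z$. The poles for which this integer vanishes form the chain $\xi=kv$. All others have $|\xi|\ge(1-v)/|h|>\frac12$. Hence

$$v\,[Z(vt)-b]=Q(t)+v\,[V(vt)-b],$$

where $Q$ is given by Eq. (12) and $V$ is a Herglotz function without poles in $(-\frac12,\frac12)$.

We next bound $V$. A unit interval contains at most $2(1+1/|h|)$ poles. Unfolding, (H1) and Eq. (B3) therefore give

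$$\int_0^1\big|Z_{\mathbf q=(u,0)}(i)\big|^{1/2}du=\Big\langle\sum_{\text{poles }\xi\in[0,1)}|Z(\xi+i)|^{1/2}\Big\rangle_{\mathbf q}\le\frac C{|h|}.$$

Since $|V(i)|\le|Z(i)|+\sum_kW(u+kh)$, the value $V(i)$ is bounded in probability. By (H1), $v[V(vt)-b]\to0$ in probability, uniformly for bounded $t$.

If both $u+h$ and $u-h$ lie in $(0,1)$, it follows that $s/v\to\Delta(u,|h|)$. Otherwise $Q$ has no root on one side of the origin, and $s/v\to\infty$. The event $s<\sigma$ is the event $s/v<1/r$. Integrating over $r$, $u$ and $h$ by bounded convergence, we find

$$\lim_{\sigma\to0}\frac{P_b(s<\sigma,\ \mathcal E)}\sigma=\frac{12}{\pi^2}\int_\Omega\min(K,1/\Delta)\,du\,dh,\qquad\Omega=\{0<h<u<1-h\}.$$

Together with Eq. (D2), the limit $K\to\infty$ gives Eq. (14).

### 3. Bounds on $p_0$

The region $\Omega$ has area $1/4$. For a chain of $n\ge3$ poles, the values of $\Delta$ at its interior poles add up to the distance between the extreme roots of $Q$. This distance is less than $n-1$.

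Integrate over the first point of the chain, which lies in $(0,h)$. This bounds $\int\Delta\,du$ by $1-h$ for $h<\frac13$, and by $2(1-2h)$ for $\frac13<h<\frac12$. Thus $\int_\Omega\Delta\le\frac13$. The Cauchy–Schwarz inequality gives $\int_\Omega\Delta^{-1}\ge\frac3{16}$, which is the lower bound.

For the upper bound, let $-t_-$ and $t_+$ now denote the two roots of $Q$, and suppose $\Delta=t_-+t_+<1$. As in Eq. (D1),

$$W(u)=\sum_{k\ne0}W(u+kh)\,\beta_k,\qquad\beta_k=\frac{t_-t_+}{(k-t_+)(k+t_-)}\in(0,1).$$

For $k\ge1$, the positive numbers $t_-(k+t_-)$ and $t_+(k-t_+)$ add up to $\Delta(k+t_--t_+)$. The inequality of arithmetic and geometric means then gives

$$\frac{\beta_k}{(1+\beta_k)^2}=\frac{t_-(k+t_-)\,t_+(k-t_+)}{k^2(k+t_--t_+)^2}\le\frac{\Delta^2}{4k^2}.$$

The same bound holds for negative $k$ by symmetry. Consequently,

$$\frac1{4\beta_k}\ge\frac{(1+\beta_k)^2}{4\beta_k}-1\ge k^2(\Delta^{-2}-1).$$

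Using $W(u)\ge2/\pi$, we obtain

$$\Delta^{-2}\le1+\frac\pi8\sum_{k\ne0}\frac{W(u+kh)}{k^2},$$

which holds trivially for $\Delta\ge1$ as well. Since $\int_\Omega W(u+kh)=1/[2(|k|+1)]$ for $k\ne0$,

$$\int_\Omega\Delta^{-2}\le\frac14+\frac\pi8\left(\frac{\pi^2}6-1\right)<\frac9{16}.$$

By Cauchy–Schwarz, $\int_\Omega\Delta^{-1}<\frac38$, which is the upper bound. ∎

## Appendix E: Large gaps

Now let $\mathbf q$ be uniform, and let $\ell$ be the length of the gap containing the origin. Translation invariance gives $P_b(s>\sigma)=\langle\ell^{-1}\mathbb 1(\ell>\sigma)\rangle$, where the average is over $\Lambda$ and $\mathbf q$.

### 1. Reduction to a short vector

If $\ell>\sigma$, some rectangle of width $1$ and height $\sigma/2$ contains no point of $\Lambda+\mathbf q$. An area-preserving diagonal map turns it into an empty square of side $\sqrt{\sigma/2}$.

A lattice whose shortest vector has length $\ell_0$ has covering radius at most $(\ell_0+1/\ell_0)/2$, and always $\ell_0\le(4/3)^{1/4}$. For large $\sigma$, the rescaled lattice must therefore have $\ell_0\le2/\sqrt{\sigma/2}$. Undoing the map, $\Lambda$ has a primitive vector $(h,v)$ with $0<h\le4/\sigma$ and $|v|\le2$. It is unique for $\sigma>16$.

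With $h=r/\sigma$, Siegel's formula gives

$$\sigma^2P_b(s>\sigma)=\frac6{\pi^2}\int_0^4dr\int_{-2}^2dv\,\Big\langle\frac r{h\ell}\,\mathbb 1(h\ell>r)\Big\rangle_{h,v},\tag{E1}$$

where the average is conditional on $(h,v)$. The integrand is at most one. It therefore suffices to find the limit law of $h\ell$ as $h\to0$ at fixed $v\ne0$.

### 2. Band structure

The points of $\Lambda+\mathbf q$ satisfy $h\xi-vu\in\theta+\mathbb Z$, where $\theta=hq_2-vq_1$ is uniform modulo one. In the variable $t=h\xi$, the poles fill the bands $\theta+j+v\,(0,1)$, $j\in\mathbb Z$, with mesh $h|v|$. For $|v|>1$ the bands cover the line, and $h\ell\to0$.

For $|v|<1$, we evaluate Eq. (B1) at $\zeta=t/h$. The dual vectors lie on the lines $\kappa=-(j+v\tau)/h$, and on each line $\tau$ runs through a progression of step $h$. The line $j=0$ consists of the multiples of $(-v,h)$. Together with the constant term, it contributes

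$$-\pi\int f(u)\cot\pi(t-\theta-vu)\,du.$$

On a line $j\ne0$, the terms with $\tau\le|j|/2$ have $|\kappa|\ge|j|/(2h)$ and add up to $O(h^2/j^2)$. The remaining terms add up to $O(e^{-\pi|j|\,\mathrm{Im}\,t/h})$. The total over $j\ne0$ tends to zero.

Equation (B3) removes the cutoff uniformly in $\Lambda$. Hence, for $\mathrm{Im}\,t>0$ and in probability,

$$Z(t/h)+\pi\int_0^1W(u)\cot\pi(t-\theta-vu)\,du\to0.\tag{E2}$$

As in Appendix C, (H1) and Vitali's theorem extend this convergence to the real intervals between the bands.

### 3. The tail coefficient

Measure $t$ from the center of one of these intervals, and substitute $u=(1-\cos\phi)/2$. The limit of $Z$ becomes the left side of Eq. (13), with $|v|$ in place of $v$. It increases from $-\infty$ to $+\infty$ across the interval. Its unique crossing of the value $b$ divides the interval into parts of lengths

$$\ell_\pm=\frac{1-|v|}2\pm t_b(|v|).$$

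Inside the bands, the roots are $O(h)$ apart by interlacing. Since $\theta$ is uniform, $h\ell$ converges in distribution to $\ell_\pm$ with probabilities $\ell_\pm$, and to zero otherwise.

The integrand of Eq. (E1) therefore tends to $r\sum_\pm\mathbb 1(\ell_\pm>r)$ for almost every $r$, and

$$\lim_{\sigma\to\infty}\sigma^2P_b(s>\sigma)=\frac6{\pi^2}\int_0^1(\ell_+^2+\ell_-^2)\,dv=\frac1{\pi^2}\left[1+12\int_0^1t_b(v)^2\,dv\right].$$

This is Eq. (15). ∎
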